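\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[2]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\xin}{x_{\rm in}}
\newcommand{\xout}{x_{\rm out}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{A Sharp Threshold for Extracting the Tensor Charge from Deeply Virtual
Pseudoscalar Meson Production}

\centerline{\bf Abstract}
\vspace{0.7\baselineskip}
\parbox{0.9\textwidth}{We find when the chiral odd Compton form factors of
$\pi^0$ and $\eta$ electroproduction determine transversity without a model for
the chiral odd GPDs. We take the chiral even GPDs as known and analytic, impose
polynomiality and positivity at a scale $\mu_0$ where the quark densities are
bounded by a multiple of $x^{-\alpha}$, and evolve at leading order. If the data
reach a scale $Q$ with $(4C_F/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(Q)]>\alpha$,
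they determine the valence parts of all four chiral odd GPDs in the DGLAP region,
including the transversity distribution. If they do not, every tensor charge
allowed by the Soffer bound fits them to arbitrary accuracy. A valence input at a
hadronic scale can lie above this threshold. A Pomeron-like input at a
perturbative scale lies below it, even at the EIC.}

\subsection{Introduction}

In this contribution we ask how much of the nucleon's transverse spin structure is
fixed by deeply virtual pseudoscalar meson production. Goldstein and
Liuti~\cite{GL}, following Ref.~\cite{AGL}, argued that these reactions are
governed by the four chiral odd GPDs. They obtained these GPDs from the chiral even
ones through the parity relations of a diquark model~\cite{GL,GGL}, and found that
a target spin asymmetry responds to the tensor charge. A Bayesian extraction of the
charge from Jefferson Lab data has recently been reported~\cite{Pandey}.

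The data, however, give Compton form factors (CFFs), while the charge is a moment
at zero skewness. At one scale the CFFs are blind to shadow GPDs~\cite{Bertone}.
Evolution is expected to remove this ambiguity in principle~\cite{Freund,Bertone}.
Its effect has been studied for explicit shadows~\cite{Moffat} and on grids with
smoothness assumptions~\cite{Cloet,Yu}. Ref.~\cite{Moffat} also noted that
positivity restricts the shadows. Yet the known positivity
bounds~\cite{Pob,KPG,DH} give no limit on the line $x=\xi$ that the CFFs probe,
because the quark density diverges at small $x$. To our knowledge it has not been
established whether positivity and evolution together can replace a model.

We show that the answer depends on one number, the evolution length
\begin{equation}
s=\frac{C_F}{2\pi}\int_{\mu_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\alpha_s(\mu)
=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(Q)} .
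\label{s}
\end{equation}
If the density grows like $x^{-\alpha}$, positivity allows a returning quark with
momentum fraction $1/N$ to have an amplitude of order $N^{\alpha/2}$. Evolution
reduces its effect on the CFFs by $N^{-s}$. For $2s>\alpha$ such quarks drop out,
and we prove that the data and the chiral even GPDs determine transversity. No
diquark relation and no smoothness assumption on the chiral odd GPDs is needed. If
the data stop at $2s\le\alpha$, we prove that such quarks can imitate any data,
with polynomiality and positivity holding exactly.

For three flavors the condition is
$\alpha_s(\mu_0)/\alpha_s(Q)>e^{27\alpha/16}$. The right hand side is $2.3$ for a
valence input with $\alpha=1/2$. Data at $\alpha_s(Q)=0.3$ are then above the
threshold once $\alpha_s(\mu_0)>0.7$, as is typical of quark models. For a
Pomeron-like input with $\alpha=1$ it is $5.4$. Starting from
$\alpha_s(\mu_0)=0.5$ one would need $\alpha_s(Q)<0.1$, far beyond the EIC. In that
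case any error bar on the tensor charge that is narrower than the Soffer interval
comes from assumptions other than these constraints.

The scope of the result is as follows. As in Refs.~\cite{GL,GGL,Pandey}, we assume
that the transverse amplitudes are given by CFFs with simple poles, and we take
these CFFs as measured. Factorization for transverse photons is not proved here.
We do not treat the twist three kernel of Refs.~\cite{GK,DKPS}, which has double
poles and needs an end point regulator, or evolution beyond leading order. Above
the threshold we prove convergence as the errors shrink, but give no rate.

\subsection{Transverse spin from chiral odd Compton form factors}

We work with one flavor at the scale $\mu_0$. In the DGLAP region
$|\xi|\le x<1$ let
\begin{equation}
\xin=\frac{x+\xi}{1+\xi},\qquad \xout=\frac{x-\xi}{1-\xi},\qquad
r=\frac1{1-\xin},\qquad r'=\frac1{1-\xout}.
\end{equation}
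Then $\xi=(r-r')/(r+r')$, and the forward limit of $t$ at fixed $\xi$ is
$t_0=-M^2(r-r')^2/(rr')$. We describe the transverse momentum transfer by a vector
$V$ of azimuth $\varphi$, with $rr'V^2=t_0-t=4M^2\tau^2$.

Label the nucleon and quark helicities by $a=(\Lambda,\lambda)$ and put
$L_a=\Lambda-\lambda\in\{0,\pm1\}$. The helicity amplitudes $A_{a'a}(r',r,V)$ are
$e^{i(L_a-L_{a'})\varphi}$ times the real functions~\cite{Diehl}
\begin{align}
A_{\pm+,\pm+}&=\tfrac12\sqrt{1-\xi^2}\,
 \Big[H\pm\widetilde H-\frac{\xi^2}{1-\xi^2}(E\pm\widetilde E)\Big],&
A_{\pm+,\mp+}&=\mp\tfrac12\tau\,[E\mp\xi\widetilde E],
\label{even}\\
A_{++,--}&=\sqrt{1-\xi^2}\,\Big[H_T+\tau^2\widetilde H_T
 -\frac{\xi(\xi E_T-\widetilde E_T)}{1-\xi^2}\Big],&
A_{-+,+-}&=-\sqrt{1-\xi^2}\,\tau^2\,[\widetilde H_T],\nonumber\\
A_{\pm+,\pm-}&=\tau\,\big[\widetilde H_T
 +\tfrac12(1\mp\xi)(E_T\pm\widetilde E_T)\big].
\label{odd}
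\end{align}
The others follow from parity,
$A_{-a',-a}=(-1)^{L_a-L_{a'}}A^*_{a'a}$. All eight GPDs are even in $\xi$, except
$\widetilde E_T$, which is odd. In the forward limit
$A_{\pm+,\pm+}=(f_1\pm g_1)/2$ and $A_{++,--}=h_1$. Antiquark amplitudes are defined
in the same way from $F^{\bar q}(x,\xi,t)=-F^q(-x,\xi,t)$, with the minus sign
omitted for $\widetilde H$ and $\widetilde E$.

The full set of positivity constraints~\cite{Pob} says that there are Hilbert space
vectors $\Psi_a(r,v)$, $v\in\mathbb R^2$, with
\begin{equation}
A_{a'a}(r',r,v'-v)=\langle\Psi_{a'}(r',v'),\Psi_a(r,v)\rangle ,\qquad r,r'>1 .
\label{pos}
\end{equation}
In particular
\begin{equation}
|A_{a'a}|\le\sqrt{f_1(\xin)f_1(\xout)} .
\label{CS}
\end{equation}
Given the chiral even amplitudes, we call any chiral odd amplitudes of the form
(\ref{odd}) for which (\ref{pos}) holds a {\em positive completion}.

The data are the CFFs of $F=H_T,E_T,\widetilde H_T,\widetilde E_T$,
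\begin{equation}
\mathcal F(\xi,t,s)=\int_{-1}^1dx\,F(x,\xi,t;Q^2)
\Big[\frac1{\xi-x-i0}+\frac1{\xi+x-i0}\Big].
\label{cff}
\end{equation}
Thus $\im\mathcal F=\pi(F^q-F^{\bar q})$ at $x=\xi$. Reversing the relative sign of
the poles replaces this difference by the sum and changes nothing else. The CFFs are
known on a window $W=I\times J\times[s_1,s_2]$, where $0<s_1<s_2$ and $I\subset(0,1)$
and $J$ are compact intervals with $t<t_0(\xi)$ throughout. We measure deviations
from the data in $L^2(W)$, that is, by a $\chi^2$.

Let $\mathcal D$ be the domain $r,r'\ge1$, $(r,r')\ne(1,1)$, $V\in\mathbb R^2$. It
includes the line $x=\xi>0$. A set of eight GPDs is {\em admissible} if it obeys
polynomiality, its CFFs exist, and its quark and antiquark amplitudes are continuous
on $\mathcal D$ and satisfy (\ref{pos}). Fix an admissible reference set, with CFFs
in $L^2(W)$ and
\begin{equation}
f_1(x),\ \bar f_1(x)\le Cx^{-\alpha},\qquad 0<\alpha<2 ,
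\end{equation}
and fix $C'>C$. A {\em fitting sequence} is a sequence of admissible sets such that
\begin{itemize}
\item[{\it i)}] the chiral even amplitudes tend to the reference ones, uniformly on
compact subsets of $\mathcal D$;
\item[{\it ii)}] the quark and antiquark densities are at most $C'x^{-\alpha}$;
\item[{\it iii)}] the four chiral odd CFFs tend to the reference ones in $L^2(W)$.
\end{itemize}
The limits of fitting sequences are the solutions that no finite precision can
exclude. Limits of chiral odd amplitudes are always taken uniformly on compact
subsets of $r,r'>1$.

\medskip\noindent{\bf Theorem.} {\it
(a) Let $2s_2>\alpha$, and let the reference amplitudes $A_{aa}$ be real analytic for
$r,r'>1$. Then along every fitting sequence the quark minus antiquark chiral odd
amplitudes tend to their reference values. In particular $h_1-\bar h_1$ does.

(b) Let $2s_2\le\alpha$. Then every pair of positive completions, one for quarks and
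one for antiquarks, is the limit of a fitting sequence. For any
$\kappa,\bar\kappa\in[-1,1]$ there is a fitting sequence with
\begin{equation}
h_1\to\tfrac12\kappa\,(f_1+g_1),\qquad
\bar h_1\to\tfrac12\bar\kappa\,(\bar f_1+\bar g_1).
\label{kappa}
\end{equation}
Both statements remain true if the data are replaced by arbitrary functions in
$L^2(W)$.}
\medskip

For $\alpha<1$, dominated convergence applies to the tensor charge
$\delta q=\int_0^1dx\,(h_1-\bar h_1)$. Its set of limits is a single point in case
(a). In case (b) it is the whole Soffer~\cite{Soffer} interval
$|\delta q|\le\frac12\int_0^1dx\,(f_1+g_1+\bar f_1+\bar g_1)$. For $\alpha\ge1$ the
same holds with the integrals cut at any $x_0>0$. The proof of (a) applies to any
fixed combination of flavors, so two independent combinations, such as those for
$\pi^0$ production on protons and neutrons, separate $u$ from $d$.

\subsection{Evolution to the crossover line}

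Put $z=x/\xi$ and $\bar\sigma=1-\sigma$. For a test function $\phi$, the leading
order evolution of a chiral odd GPD~\cite{BM} reads
\begin{equation}
\frac{d}{ds}\int dz\,F\phi=\int dz\,F\,\Big\{\int_0^1d\sigma\,
\frac{\bar\sigma}{\sigma}\big[\phi(\bar\sigma z+\sigma)+\phi(\bar\sigma z-\sigma)
-2\phi(z)\big]-\frac{\phi(z)}2\Big\}.
\label{weak}
\end{equation}
The region $z\ge1$ evolves by itself:
\begin{equation}
\partial_sF(z)=\frac32F(z)+\sum_\pm\int_0^1\frac{d\sigma}{\sigma}
\Big[F\Big(\frac{z\mp\sigma}{\bar\sigma}\Big)-F(z)\Big].
\label{evol}
\end{equation}
We solve this with complex conformal spin, following Ref.~\cite{KMS}. Let $P_l$ and
$Q_l$ be the Legendre functions, $\psi$ the digamma function, and
$S_l=\psi(l+1)+\gamma_E$. For $\re l>0$ define
\begin{equation}
\Phi_l(z)=\int_z^\infty Q_l(z')\,dz'
=\frac{2^{-l-1}}{l}\int_{-1}^1dy\,\frac{(1-y^2)^l}{(z-y)^l},
\qquad \Phi_l(1)=\frac1{l(l+1)} .
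\end{equation}
Insert this in (\ref{evol}) and change variables to $y'=\bar\sigma y\pm\sigma$. The
two $\sigma$ integrals multiply the integrand by
$-S_l\pm\ln[(1+y')/(1-y')]$. The logarithms cancel, so $\Phi_l$ evolves by the factor
$m_s(l)=e^{s(3/2-2S_l)}$.

For smooth $F$ with compact support in $z>1$, the Mehler-Fock inversion formula
applied to $-F'$ gives
\begin{equation}
F(z)=\int\frac{dl}{2\pi i}\,(2l+1)\,h(l)\,\Phi_l(z),\qquad
h(l)=\int_1^\infty dz\,P_l'(z)F(z),
\label{MF}
\end{equation}
along a vertical line with $\re l>0$. The evolved value at $z=1$ is therefore
\begin{equation}
X(s)=\int_1^\infty dz\,K_s(z)F(z),\qquad K_s=\partial_z\Theta_s,\qquad
\Theta_s(z)=\int\frac{dl}{2\pi i}\,\frac{2l+1}{l(l+1)}\,m_s(l)P_l(z).
\label{X}
\end{equation}
Equation (\ref{evol}) preserves the sign of $F$, so $F\mapsto X(s)$ is a positive
measure. For $s>0$ it has no atom at $z=1$: for real $l$ the positive function
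$l(l+1)\Phi_l$ equals $1$ there and gives $X(s)=m_s(l)$, which tends to $0$ as
$l\to\infty$. Hence (\ref{X}) also holds for bounded continuous $F$ with
$F(1)\neq0$.

\medskip\noindent{\bf Lemma 1.} {\it Locally uniformly in $\re s>0$, one has
$|K_s(1+\eta)|\le c\,\eta^{\re s-1}$ for all $\eta>0$, and as $\eta\to0$
\begin{equation}
K_s(1+\eta)=\frac{k(s)}{\Gamma(s)}\,\eta^{s-1}\,[1+O(\eta)],\qquad
k(s)=\frac{2^{-s}e^{s(3/2-2\gamma_E)}}{\Gamma(1+s)} .
\label{K}
\end{equation}}

\noindent{\it Proof.} Put $\nu=l+\frac12$, and let $u_s(y)$ be the inverse Laplace
transform in $\nu$ of $2\nu\,m_s/(\nu^2-\frac14)$. It vanishes for $y<0$. Since
$\psi(\nu+\frac12)=\ln\nu+O(\nu^{-2})$,
\[
u_s(y)=\frac{2e^{s(3/2-2\gamma_E)}}{\Gamma(1+2s)}\,y^{2s}+R(y).
\]
The contour $\re\nu=1/y$ gives $|R|+|yR'|\le cy^{2\re s+2}$ for $y\le1$. The contour
$\re\nu=\frac12+\epsilon$ gives $|u_s|+|u_s'|\le ce^{(1/2+\epsilon)y}$ for $y\ge1$.
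The Mehler-Dirichlet formula
\begin{equation}
P_l(\cosh\theta)=\frac1\pi\int_{-\theta}^{\theta}
\frac{e^{\nu y}\,dy}{\sqrt{2\cosh\theta-2\cosh y}}
\label{MD}
\end{equation}
then yields, with $S(y)=\sinh y/y$,
\[
\Theta_s(\cosh\theta)=\frac1\pi\int_0^1
\frac{u_s(\theta\rho)\,U\,d\rho}{\sqrt{1-\rho^2}},\qquad
U=\Big[S\Big(\theta\frac{1+\rho}2\Big)S\Big(\theta\frac{1-\rho}2\Big)\Big]^{-1/2}.
\]
For small $\theta$, $U=1+O(\theta^2)$ and $\partial_\theta U=O(\theta)$. The leading
term is $e^{s(3/2-2\gamma_E)}(\theta/2)^{2s}/\Gamma(1+s)^2$, and differentiating with
$\theta^2\simeq2\eta$ gives (\ref{K}). For large $\theta$,
$U+|\partial_\theta U|\le c\,\theta e^{-\theta/2}$, so that
$K_s=O(z^{2\epsilon-1})$. Taking $2\epsilon<\re s$ completes the proof. $\square$
\medskip

Combining (\ref{CS}) with (\ref{X}), each evolved chiral odd amplitude obeys
\begin{equation}
|A_{a'a}(x=\xi,t;Q^2)|\le\int_1^{1/\xi}dz\,K_s(z)\sqrt{f_1(\xin)f_1(\xout)} .
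\label{bound}
\end{equation}
Near $z=1$ the integrand is $O((z-1)^{s-1-\alpha/2})$. Positivity thus bounds the
imaginary parts of the CFFs as soon as $2s>\alpha$.

\subsection{$\pi^0$ production above the threshold}

We first show that nothing in the class allowed by (\ref{CS}) escapes the scale
dependence.

\medskip\noindent{\bf Lemma 2.} {\it Let $F$ be supported in $1<z<Z$, with
$|F|\le c(z-1)^{-\alpha/2}$. If the integral $X(s)$ in (\ref{X}) vanishes on an
interval of $s>\alpha/2$, then $F=0$ almost everywhere.}

\medskip\noindent{\it Proof.} By Lemma 1, $X$ is analytic for $\re s>\alpha/2$, so it
vanishes there identically. The function $h(l)$ of (\ref{MF}) is entire, with
$h(l)=h(-1-l)$ and $h(0)=0$. From (\ref{MD}) and
$(z^2-1)P_l'=l(l+1)\int_1^zP_l$, it is $O(|l|^2)$ in vertical strips. By the
Riemann-Lebesgue lemma it is $o(|l|^2)$ on $\re l=-\frac12$. For $s\ge3$ the
condition $X(s)=0$ reads
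\begin{equation}
\int_{\re l=1}dl\;G(l)\,e^{-2(s-3)\psi(l+1)}=0,\qquad
G(l)=\frac{2l+1}{l(l+1)}\,h(l)\,e^{-6\psi(l+1)}=O(|l|^{-5}).
\label{G}
\end{equation}

The reflection formula gives
$\re\psi'(\frac12+iy)=\pi^2/(2\cosh^2\pi y)>0$. By the Poisson formula,
$\re\psi'(w)\ge c/|w|^2$ for $\re w\ge1$. Integrating along a segment,
\begin{equation}
|\psi(w_1)-\psi(w_2)|\ge\frac{c\,|w_1-w_2|}{(|w_1|+|w_2|)^2},\qquad \re w_i\ge1 .
\label{univ}
\end{equation}
It follows that
\[
N(l_0)=\int_{\re l=1}\frac{dl}{2\pi i}\,\frac{G(l)}{\psi(l+1)-\psi(l_0+1)}
\]
is analytic for $0<\re l_0<1$ and for $\re l_0>1$.

For $l_0$ near $\frac12$ we have $\re\psi(l_0+1)<\psi(2)\le\re\psi(l+1)$. Integrating
(\ref{G}) over $s\ge3$ against $e^{2(s-3)\psi(l_0+1)}$ gives $N(l_0)=0$ there, and
hence in the whole first strip. Continuing across $\re l_0=1$ picks up one residue,
so $G(l_0)=-\psi'(l_0+1)N(l_0)$ for $\re l_0>1$. By (\ref{univ}),
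$N=O(|l_0|^2)$ for $\re l_0\ge2$.

Thus $h$ is polynomially bounded in that half plane. By its symmetry and the bound
in strips it is polynomially bounded everywhere, and so it is a polynomial. It is
even in $l+\frac12$ and $o(|l|^2)$ on a line, hence constant, and $h(0)=0$. Taking
integer $l$, all moments of $F$ vanish. $\square$

\medskip\noindent{\it Proof of (a).} The distance
$\|\Psi_a(r,v)-\Psi_a(r',v')\|$ is expressed by the chiral even amplitude $A_{aa}$
alone. By {\it i)}, the vectors of a fitting sequence are therefore bounded and
equicontinuous on compact subsets of $r>1$. By the Arzel\`a-Ascoli theorem, every
subsequence has a further subsequence along which all amplitudes converge. The limit
is a positive completion of the reference chiral even amplitudes.

On $I\times J$ the GPDs are combinations of the amplitudes with bounded
coefficients. By {\it ii)}, (\ref{CS}) and Lemma 1, we can pass to the limit in
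(\ref{X}) for $s>\alpha/2$, and the result is continuous in $(\xi,t,s)$. Let $F$ be
the limit of $F^q-F^{\bar q}$ minus its reference value. By {\it iii)} it satisfies
the hypothesis of Lemma 2 at each $(\xi,t)\in I\times J$. So $F$ vanishes for these
$(\xi,t)$ and all $x>\xi$, which covers an open set of $(r',r,V)$.

It remains to leave this open set. The squared norms of the derivatives of $\Psi_a$
are the mixed derivatives of $A_{aa}$ on the diagonal, and these obey Cauchy's
estimates. Hence $\Psi_a$ is a real analytic function of $(r,v)$, and every positive
completion is real analytic on the connected domain $r,r'>1$, $V\in\mathbb R^2$.
Therefore $F$ vanishes on the whole domain, which contains the forward limit. All
convergent subsequences have the same valence limit, and (a) follows. $\square$
\medskip

Only the imaginary parts were used. Analyticity entered only in the last step. It can
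be dropped if the measured windows accumulate at $\xi=t=0$, because the completions
are continuous there.

The result can also be expressed as a sum rule. Let $W'$ be the part of $W$ with
$s\ge s'$, where $\alpha/2<s'<s_2$, and cut $\delta q$ at $x_0$ if $\alpha\ge1$. For
every $\epsilon>0$ there are weights $w_F\in L^2(W')$, depending only on the chiral
even GPDs, such that
\begin{equation}
\Big|\,\delta q-\sum_F\int_{W'}w_F\,\im\mathcal F\,\Big|<\epsilon
\label{sumrule}
\end{equation}
for all positive completions. Indeed, the proof above shows that the pairs
$(\delta q,\im\mathcal F)$ form a compact convex set. This set is symmetric, since
reversing the sign of all chiral odd GPDs preserves (\ref{pos}). It does not contain
$(\epsilon,0)$, since $\im\mathcal F=0$ forces $\delta q=0$. A hyperplane separating
that point from the set gives (\ref{sumrule}). An experimental error $\eta$ in
$L^2(W')$ then fixes $\delta q$ to within $\epsilon+\eta\|w\|$.

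\subsection{Spectator overlaps and their extension to the ERBL region}

For (b) we need a large supply of GPDs that obey both positivity and polynomiality.
We start from Gaussian spectator wave functions of the kind used by
Pobylitsa~\cite{Pob2} and by Hwang and M\"uller~\cite{HM}, and multiply them by
arbitrary polynomials in the momentum fraction. Fix $m>0$. Let $\phi_0$ and $\phi_1$
be finite sums of terms
\begin{equation}
\sqrt r\;P(1/r)\int d\sigma\,\omega(\sigma)\,e^{-\sigma(rk^2+m^2r+M^2/r)},
\label{block}
\end{equation}
where $P$ is a real polynomial and $\omega$ is real and smooth, with compact support
in $\sigma>0$. Define
\begin{gather}
\psi_{++}=\psi_{--}=\phi_0,\qquad \psi_{+-}=(k_1+ik_2)\phi_1,\qquad
\psi_{-+}=-(k_1-ik_2)\phi_1,\nonumber\\
A_{a'a}=\int d^2k\;\psi^*_{a'}(r',k-v')\,\psi_a(r,k-v).
\label{overlap}
\end{gather}
We call this the {\em block} built on $\phi=(\phi_0,\phi_1)$. Its {\em mirror} has the
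signs of $\psi_{\pm-}$ reversed, and hence the opposite chiral odd GPDs. Both satisfy
(\ref{pos}) and the parity relation. Let $\mathcal C$ be the set of finite sums of
blocks and mirrors with positive weights.

\medskip\noindent{\bf Lemma 3.} {\it Each of the eight GPDs of a block has a double
distribution representation
\begin{equation}
F(x,\xi,t)=\int_{w+w'\le1}dw\,dw'\,f(w,w',t)\,
\delta\big(1-x-w(1+\xi)-w'(1-\xi)\big),
\label{DD}
\end{equation}
where $f$ is smooth on $\mathbb R^2$ and vanishes unless $w,w'>0$. It is symmetric in
$w,w'$, except for $\widetilde E_T$, where it is antisymmetric.}

\medskip\noindent{\it Proof.} For $f$ smooth and supported in the positive quadrant
put $G[f]=\int dw\,dw'f\,\delta(1-wr-w'r')$. Let $\mathcal R$ be the space of these
functions of $(r,r')$ at fixed $t$. Integration by parts gives
\begin{equation}
(cr+c'r')\;G\big[(1+w\partial_w+w'\partial_{w'})f\big]
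=G\big[(c\,\partial_w+c'\partial_{w'})f\big].
\label{module}
\end{equation}
The operator on the left has the inverse $f\mapsto\int_0^1dy\,f(yw,yw')$. For
$c,c'\ge0$, not both zero, the operator on the right has the inverse
$f\mapsto\int_0^\infty dy\,f(w-yc,w'-yc')$. Both inverses preserve smoothness and the
support condition. So $\mathcal R$ is closed under multiplication and division by
$r$, $r'$ and $r+r'$. For antisymmetric $f$ the second inverse also preserves the
support when $(c,c')=(1,-1)$. So elements of $\mathcal R$ that are odd in $\xi$ can be
divided by $\xi$.

With $\Sigma=\sigma r+\sigma'r'$, the $k$ integral of two exponentials
(\ref{block}) is
\begin{equation}
\Omega=\frac\pi\Sigma\exp\Big[\frac{\sigma\sigma't-M^2(\sigma+\sigma')^2}{\Sigma}
-m^2\Sigma\Big].
\label{Omega}
\end{equation}
Write transverse vectors as complex numbers. Inserting $k-v$, $k-v'$,
$(k-v')(k-v)$ or $(k-v')^*(k-v)$ multiplies $\Omega$ by, respectively,
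\begin{equation}
\frac{\sigma'r'V}{\Sigma},\qquad-\frac{\sigma rV}{\Sigma},\qquad
-\frac{\sigma\sigma'rr'V^2}{\Sigma^2},\qquad
\frac1\Sigma-\frac{\sigma\sigma'(t_0-t)}{\Sigma^2}.
\label{moments}
\end{equation}
The substitution $(\sigma,\sigma')=\Sigma\,(w,w')$ shows that
\[
\int d\sigma\,d\sigma'\,\omega(\sigma)\omega'(\sigma')\,\Omega=G[f],\qquad
f=\int_0^\infty d\Sigma\;\Sigma\,\omega(\Sigma w)\,\omega'(\Sigma w')\,\Omega .
\]
This $f$ is smooth and supported in a closed cone inside the quadrant. It vanishes to
all orders at the origin because of the factor $e^{-m^2\Sigma}$. Extra powers of
$\sigma$, $\sigma'$ and $1/\Sigma$ do not change this.

An amplitude with $|L_a-L_{a'}|=n$ is thus $\sqrt{rr'}\,|V|^n$ times its phase times
an element of $\mathcal R$. Since
$\sqrt{rr'}=\frac12(r+r')\sqrt{1-\xi^2}$ and $\sqrt{rr'}\,|V|=2M\tau$, all the square
brackets in (\ref{even}) and (\ref{odd}) lie in $\mathcal R$. Hermiticity of
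(\ref{overlap}) gives the GPDs their correct parity in $\xi$. Solving for them
requires only the multiplications and divisions established above, so they lie in
$\mathcal R$ too.

Finally, for $r,r'\ge1$ the line $wr+w'r'=1$ meets the quadrant inside the triangle
$w+w'\le1$, and (\ref{DD}) equals $\frac12(r+r')G[f]$. Every element of $\mathcal R$
has this form. The symmetry of $f$ is obtained by symmetrizing or antisymmetrizing.
$\square$
\medskip

As in the covariant extension of Ref.~\cite{Chouika}, Eq.~(\ref{DD}) defines the GPDs
in the ERBL region. They are continuous, and their $n$th moments are polynomials of
degree at most $n$ in $\xi$. Antiquark blocks follow by $x\to-x$.

\medskip\noindent{\bf Lemma 4.} {\it Every positive completion of the reference
chiral even amplitudes is a limit of elements of $\mathcal C$ that satisfy {\it i)}
and have densities at most $(C+o(1))x^{-\alpha}$. The limits (\ref{kappa}) can be
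obtained in the same way.}

\medskip\noindent{\it Proof.} Choose continuous functions $\chi_i(r)\ge0$, finite in
number and supported near points $r_i\ge1$, with $\sum\chi_i\le1$ everywhere and
equality for $r\le1/\epsilon$. Replace $\Psi_a(r,v)$ by
$\sum_i\chi_i(r)\Psi_a((1+\epsilon)r_i,v)$, and multiply the kernel by
$e^{-\epsilon V^2}$. Positivity and the symmetries are preserved. The shift of $r$
only increases $x$, so it respects the bound on the density. With a fine enough
partition for each $\epsilon$, the kernels converge as required when $\epsilon\to0$.

The new kernel is $\sum\chi_{i'}(r')\chi_i(r)B_{a'i',ai}(V)$, where $B$ is a finite
matrix of positive type with Gaussian decay. By Bochner's theorem and the known
dependence on $\varphi$,
\[
B_{a'i',ai}(V)=\int d^2b\;e^{ib\cdot V}\,(-ie^{i\varphi_b})^{L_a-L_{a'}}\,
\widetilde B_{a'i',ai}(|b|).
\]
Here $\widetilde B$ is integrable and positive semidefinite. It is real, being a
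Hankel transform of order $L_a-L_{a'}$ of a real function. Parity and
$J_{-n}=(-1)^nJ_n$ show that $\widetilde B$ is unchanged under
$(a',a)\to(-a',-a)$. Labeling $a$ by $j=|L_a|$ and $\lambda$, its structure in
$\lambda$ is therefore
\begin{equation}
\widetilde B=\begin{pmatrix}B_e&B_o\\B_o&B_e\end{pmatrix},\qquad B_e\pm B_o\ge0,
\label{CT}
\end{equation}
with $B_e$ chiral even and $B_o$ chiral odd. At $\xi=0$ this is the content of the
bounds in Ref.~\cite{DH}. A scalar diquark has $B_o=B_e$.

Contract each column of the real matrix $[(B_e\pm B_o)/2]^{1/2}$ with the $\chi_i(r)$.
This gives two functions $R_j(r,|b|)$, $j=0,1$. Let $\phi_0$ and $|k|\phi_1$ be their
Hankel transforms of orders $0$ and $1$. The overlap (\ref{overlap}) then has
$\widetilde B=R_{j'}R_j$ for all $\lambda',\lambda$. Summing over the columns, with
mirrors for the lower sign, reproduces the kernel exactly.

These wave functions are continuous, compactly supported functions of $r\ge1$ with
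values in $L^2(d^2k)$. At fixed $r$, the terms (\ref{block}) are dense among radial
functions, with weight $1$ or $k^2$, by uniqueness of the Laplace transform. Each term
is continuous in $1/r\in[0,1]$ and vanishes at $1/r=0$. Patch local approximations
with a partition of unity in $1/r$, and approximate that partition uniformly by
polynomials. This approximates the wave functions uniformly in $r$, and hence all the
amplitudes uniformly, by elements of $\mathcal C$.

For (\ref{kappa}), start from the completion $B_o=0$. Its approximants can be taken to
contain each block and its mirror with equal weights. Multiply these weights by
$1+\kappa$ and $1-\kappa$. The chiral even amplitudes do not change. Since
$A_{++,--}=A_{++,++}$ for every block, $h_1=\kappa(f_1+g_1)/2$. $\square$

\subsection{Dispersion relations and $\pi^0$ production below the threshold}

The CFFs of a quark block obey the dispersion relation~\cite{DR}
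\begin{equation}
\mathcal F(\xi,t,s)=\int_0^1d\xi'\,X_F(\xi',t,s)
\Big[\frac1{\xi-\xi'-i0}\pm\frac1{\xi+\xi'}\Big],
\label{DR}
\end{equation}
where $X_F$ is the evolved crossover value and the lower sign is for
$\widetilde E_T$. To see this, note that in (\ref{DD}) one has
$\xi-x=(1+w-w')(\xi-\xi')$ with $\xi'=(1-w-w')/(1+w-w')$. The pole at $x=-\xi$
follows from $w\leftrightarrow w'$. Under (\ref{weak}) a point $(w,w')$ moves by a
fraction $\sigma$ toward $(1,0)$ or $(0,1)$, so the representation (\ref{DD})
persists. Such a move multiplies $1/(1+w-w')$ by at most $1/\bar\sigma$. Hence
$\int|f|/(1+w-w')$ stays finite, which justifies the change of variable.

The integral (\ref{DR}) includes the unphysical region $t>t_0(\xi')$ emphasized in
Ref.~\cite{GLdr}. There the blocks are given by the same formulas (\ref{Omega}) and
(\ref{moments}).

We measure the chiral even size of an element of $\mathcal C$ by
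\begin{equation}
\mathcal N=\sup\;\max(\xin,\xout)^\alpha\,|A_{\Lambda'+,\Lambda+}| .
\end{equation}

\medskip\noindent{\bf Lemma 5.} {\it Let $2s_2\le\alpha$ and $\epsilon>0$. The CFFs of
the elements of $\mathcal C$ with $\mathcal N\le\epsilon$ are dense in
$L^2(W;\mathbb C^4)$.}

\medskip\noindent{\it Proof.} These CFFs form a convex symmetric set. If it is not
dense, there is a nonzero functional
\[
\ell=\sum_F\int_W\big(\ell_F^R\,\re\mathcal F+\ell^I_F\,\im\mathcal F\big),
\]
with real $\ell^R_F,\ell^I_F\in L^2(W)$, that is bounded on it. By scaling,
$|\ell|\le c\,\mathcal N$ on all of $\mathcal C$. Let $s_*$ be the lower end of the
support in $s$ of these functions. Then $s_*<s_2\le\alpha/2<1$.

{\it Step 1: test configurations.} Take two wave functions $\phi,\phi'$ of the form
(\ref{block}) and a positive integer $N$. Average the block built on
$\phi+N^{\alpha/2}r^{-N}\phi'$ with the mirror of the block built on
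$\phi-N^{\alpha/2}r^{-N}\phi'$. The cross terms cancel in the chiral even amplitudes.
Since $N^\alpha(1-x)^N\le cx^{-\alpha}$, $\mathcal N$ is bounded uniformly in $N$. In
the chiral odd GPDs only the cross terms survive:
\[
F_N=N^{\alpha/2}\big[r'^{-N}B_F+r^{-N}B^\times_F\big].
\]
Here $B_F$ comes from the overlap with $\phi$ incoming and $\phi'$ outgoing, and
$B_F^\times$ from the reverse. For $t\in J$, both are bounded and Lipschitz in
$(1/r,1/r')\in[0,1]^2$, by (\ref{Omega}) and (\ref{moments}).

{\it Step 2: large $N$.} Put $y=\xout$ and $\rho=(1-\xi)/\xi$. Then (\ref{X}) becomes
\[
X_F=N^{\alpha/2}\int_0^1dy\;\rho\,K_s(1+\rho y)\,(1-y)^N
\Big[B_F+\Big(\frac{1-\xi}{1+\xi}\Big)^NB_F^\times\Big].
\]
Let $p=(1-s_2)/2$. By Lemma 1, $K_s(1+\eta)$ differs from its leading term by at most
$c\,\eta^{s-1+p}$, for all $\eta>0$. Replacing $B_F$ by its value at $y=0$ costs
$O(\rho^sN^{-s-1})$ in the integral. The term with $B_F^\times$ is
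$O(\rho^sN^{-s}e^{-2N\xi})$. Hence, uniformly for $0<\xi<1$, $t\in J$ and
$s\in[s_1,s_2]$,
\begin{equation}
X_F=N^{\alpha/2-s}\Big[k(s)\,\rho^s\,B_F(\xi,\xi,t)
+O\big(N^{-p}\xi^{-s-p}\big)\Big].
\label{asym}
\end{equation}
The error is integrable at $\xi=0$ and bounded near $I$. The Hilbert transform is
bounded on $L^2$, so (\ref{DR}) gives
\begin{gather}
\ell=N^{\alpha/2}\Big[\int_{s_*}^{s_2}ds\,N^{-s}\mathcal M(s)
+O(N^{-s_*-p})\Big],\label{ell}\\
\mathcal M(s)=k(s)\sum_F\int_Jdt\int_0^1d\xi\;\rho^s\,Y_F(\xi,t,s)\,B_F(\xi,\xi,t),
\nonumber\\
Y_F(\xi)=\pi\ell_F^I(\xi)+{\rm PV}\!\int_Id\xi'\,\ell^R_F(\xi')
\Big[\frac1{\xi'-\xi}\pm\frac1{\xi'+\xi}\Big],\nonumber
\end{gather}
with $\ell^I_F$ extended by zero outside $I$.

{\it Step 3: $\mathcal M$ vanishes near $s_*$.} The left side of (\ref{ell}) is bounded
in $N$. The integral is therefore $O(N^{-s^*})$, where
$s^*=\min(\alpha/2,\,s_*+p)>s_*$. This extends from integer to real $N\ge1$, because
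the derivative of the integral in $N$ is $O(N^{-s_*-1})$. Multiply by $N^{\zeta-1}$
and integrate over $N\ge1$. We find that $\int ds\,\mathcal M(s)/(s-\zeta)$ continues
analytically to $\re\zeta<s^*$. Its discontinuity vanishes there, so $\mathcal M=0$
almost everywhere on $(s_*,s^*)$. For almost every such $s$ this holds simultaneously
for all monomials $P$ and a countable dense family of weights $\omega$. Fix such an
$s$.

{\it Step 4: the functional vanishes near $s_*$.} The four square brackets in
(\ref{odd}) are related to the four chiral odd GPDs by a matrix that is invertible for
$0<\xi<1$ and every $t$. Write $\sum_FY_FB_F$ as a combination of these brackets, with
coefficients $\widehat Y_1,\dots,\widehat Y_4$.

Let each of $\phi,\phi'$ have only one nonzero component, $j=0$ or $j=1$. Each of the
four choices makes exactly one bracket nonzero. By (\ref{Omega}) and (\ref{moments}),
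on the line $x=\xi$ that bracket is
\[
P\Big(\frac{1-\xi}{1+\xi}\Big)\int d\sigma\,d\sigma'\,\omega(\sigma)\,
\omega'(\sigma')\,c(\xi,\sigma,\sigma')\,e^{t\sigma\sigma'/\Sigma},
\]
where $c\ne0$ does not depend on $t$. Varying $P$ removes the integral over $\xi$ in
$\mathcal M=0$. Varying $\omega$ and $\omega'$ then shows that, for almost every
$\xi$, the Laplace transform of $\widehat Y_i$ over $t\in J$ vanishes. Thus
$Y_F=0$ on $(0,1)\times J$.

For $\xi\notin I$, $Y_F$ is the Cauchy transform of a function supported on
$I\cup(-I)$ and equal to $\ell^R_F$ on $I$. It vanishes on an interval outside that
support, hence identically. So $\ell_F^R=0$, and then $\ell_F^I=0$. This holds for
almost all $s\in(s_*,s^*)$, contrary to the definition of $s_*$. $\square$

\medskip\noindent{\it Proof of (b).} Use Lemma 4 to approximate the chosen quark and
antiquark completions, or to approach (\ref{kappa}). The CFFs of these approximants
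lie in $L^2(W)$, by (\ref{DR}) and the bound $X_F=O(\xi^{-s})$ from Lemma 1. By
Lemma 5, add an element of $\mathcal C$ with $\mathcal N\le\epsilon$ that brings the
total CFFs within $\epsilon$ of the data.

The added chiral even amplitudes are at most $\epsilon\max(\xin,\xout)^{-\alpha}$. The
added density is at most $2\epsilon x^{-\alpha}$, so by (\ref{CS}) the added chiral odd
amplitudes are at most $2\epsilon(\xin\xout)^{-\alpha/2}$. The sum is admissible by
Lemma 3. Letting $\epsilon\to0$ along the approximating sequence gives a fitting
sequence with the required limit. $\square$
\medskip

The convergence in {\it i)} includes the line $x=\xi$, so these sequences also
reproduce the imaginary parts of the chiral even CFFs at the input scale. They are not
required to converge in the ERBL region, where (\ref{pos}) imposes nothing, and we make
no claim about the real parts of the chiral even CFFs. Below the threshold they trade
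the tensor charge for structure ever closer to $x=\xi$. A parametrization excludes
such structure by assumption, while above the threshold positivity itself makes it
harmless.

\begin{thebibliography}{99}
\bibitem{GL} G.~R.~Goldstein and S.~Liuti, arXiv:1104.5682.
\bibitem{AGL} S.~Ahmad, G.~R.~Goldstein and S.~Liuti, Phys.\ Rev.\ D {\bf 79}, 054014
(2009).
\bibitem{GGL} G.~R.~Goldstein, J.~O.~Gonzalez Hernandez and S.~Liuti, Phys.\ Rev.\ D
{\bf 91}, 114013 (2015).
\bibitem{Pandey} S.~Pandey, D.~Q.~Adams, S.~Liuti, Z.~Panjsheeri, B.~Semp and
K.~Tezgin, arXiv:2610.05594.
\bibitem{Bertone} V.~Bertone, H.~Dutrieux, C.~Mezrag, H.~Moutarde and P.~Sznajder,
arXiv:2104.03836.
\bibitem{Freund} A.~Freund, Phys.\ Lett.\ B {\bf 472}, 412 (2000).
\bibitem{Moffat} E.~Moffat {\it et al.}, arXiv:2303.12006.
\bibitem{Cloet} I.~Clo\"et, E.~Constantinescu, A.~Ganguli, E.~Moffat and J.~Terry,
arXiv:2612.00206.
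\bibitem{Yu} Z.~Yu, M.~Zaccheddu, W.~Melnitchouk, J.-W.~Qiu and N.~Sato,
arXiv:2611.37868.
\bibitem{Pob} P.~V.~Pobylitsa, Phys.\ Rev.\ D {\bf 66}, 094002 (2002);
hep-ph/0211160.
\bibitem{KPG} M.~Kirch, P.~V.~Pobylitsa and K.~Goeke, hep-ph/0507048.
\bibitem{DH} M.~Diehl and Ph.~H\"agler, Eur.\ Phys.\ J.\ C {\bf 44}, 87 (2005).
\bibitem{GK} S.~V.~Goloskokov and P.~Kroll, Eur.\ Phys.\ J.\ C {\bf 65}, 137 (2010).
\bibitem{DKPS} G.~Duplan\v ci\'c, P.~Kroll, K.~Passek-K. and L.~Szymanowski,
arXiv:2312.13164.
\bibitem{Diehl} M.~Diehl, Phys.\ Rept.\ {\bf 388}, 41 (2003).
\bibitem{Soffer} J.~Soffer, Phys.\ Rev.\ Lett.\ {\bf 74}, 1292 (1995).
\bibitem{BM} A.~V.~Belitsky and D.~M\"uller, Phys.\ Lett.\ B {\bf 417}, 129 (1998).
\bibitem{KMS} M.~Kirch, A.~Manashov and A.~Sch\"afer, hep-ph/0509330; D.~M\"uller and
A.~Sch\"afer, hep-ph/0509204.
\bibitem{Pob2} P.~V.~Pobylitsa, hep-ph/0210150; hep-ph/0210238.
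\bibitem{HM} D.~S.~Hwang and D.~M\"uller, arXiv:0710.1567; D.~M\"uller and D.~S.~Hwang,
arXiv:1407.1655.
\bibitem{Chouika} N.~Chouika, C.~Mezrag, H.~Moutarde and J.~Rodr\'{\i}guez-Quintero,
Eur.\ Phys.\ J.\ C {\bf 77}, 906 (2017).
\bibitem{DR} O.~V.~Teryaev, hep-ph/0510031; M.~Diehl and D.~Yu.~Ivanov, Eur.\ Phys.\
J.\ C {\bf 52}, 919 (2007).
\bibitem{GLdr} G.~R.~Goldstein and S.~Liuti, Phys.\ Rev.\ D {\bf 80}, 071501 (2009).
\end{thebibliography}

\end{document}
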